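\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Sch}{\mathcal S}
\newcommand{\tX}{\widetilde X}
\newcommand{\tx}{\tilde x}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[An elementary proof for the local ray transform]{An elementary proof of the invertibility\\ of the local ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Uhlmann--Vasy and Zhou that, in dimension at least three, the X-ray transform for a general flow is stably invertible near a strictly convex boundary point. No pseudodifferential calculus is used. After rescaling, a weighted backprojection is close in norm to an invertible convolution, and the error can be absorbed. The proof also improves the exponential weight in the stability estimate to a power weight.
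\end{abstract}
\maketitle

\section{Introduction}

Let $(\tX,g)$ be a Riemannian manifold of dimension $n\geq3$, and let $X\subset\tX$ be a domain with a smooth defining function $\rho$, positive in $X$. Fix a flow on the unit sphere bundle $S\tX$ whose orbits are the lifts of the unit speed curves satisfying
\[
\nabla_{\gamma'}\gamma'=E(\gamma,\gamma'),
\]
with $E$ smooth. As in \cite{Z}, these curves are called \emph{$\E$-geodesics}, and we write $If(\gamma)=\int f(\gamma(t))\,dt$. The domain is \emph{strictly $\E$-convex} at $p\in\p X$ if $\Lambda(p,v)>\jp{E(p,v),\nu(p)}$ for all unit $v\in T_p\p X$, where $\Lambda$ is the second fundamental form and $\nu$ the inward unit normal. Equivalently, $(\rho\circ\gamma)''(0)<0$ whenever $\gamma$ is tangent to $\p X$ at $\gamma(0)=p$.

Let $\M$ be the manifold of oriented $\E$-geodesics of $\tX$. Its charts are the hypersurfaces of $S\tX$ transversal to the flow, and only short curves near $p$ will matter. For $O\subset\overline X$ relatively open, $\M_O\subset\M$ consists of the segments that lie in $O$ and have both endpoints on $\p X$. The \emph{local $\E$-geodesic transform} is $f\mapsto If|_{\M_O}$, and the problem is to recover $f|_O$ from it.

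The Sobolev norm of a function on a subset of $\tX$, $\M$ or $\R^n$ means the least norm of an extension, and is $+\infty$ if there is none. For $O=\{x>0\}\cap\overline X$, we write $f\in H^s_\loc(O)$ if $f\in H^s(O\cap\{x>\epsilon\})$ for every $\epsilon>0$. The space $H^s_F(O)$ consists of those $f$ for which $\|f\|_{H^s_F(O)}=\|e^{-F/x}f\|_{H^s(O)}$ is finite.

\begin{Theorem}\label{main}
Let $X$ be strictly $\E$-convex at $p\in\p X$. There are $c_0>0$ and $\tx\in C^\infty(\tX)$, with $\tx(p)=0$ and $d\tx(p)=-d\rho(p)$, such that the following holds for $0<c\leq c_0$, $x=\tx+c$ and $O_p=\{x>0\}\cap\overline X$. For every $s\geq0$ the local $\E$-geodesic transform is injective on $H^s(O_p)$, and for every $F>0$ there is $C$ such that
\begin{equation}\label{exp}
\|f\|_{H^{s-1}_F(O_p)}\leq C\|If|_{\M_{O_p}}\|_{H^s(\M_{O_p})},\qquad f\in H^s_F(O_p).
\end{equation}
In fact, for every $s\geq 0$ there are $L$ and $C$ such that
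\begin{equation}\label{power}
\|x^Lf\|_{H^{s-1}(O_p)}\leq C\|If|_{\M_{O_p}}\|_{H^s(\M_{O_p})},\qquad f\in H^s_\loc(O_p).
\end{equation}
\end{Theorem}

Injectivity and \eqref{exp} are the main theorem of Zhou \cite{Z}. We have not found \eqref{power} in the literature. Note that $c_0$ depends on neither $s$ nor $F$, and that $f$ is not assumed to vanish at $\p X$. The usual global result of \cite{UV,Z} follows.

\begin{Corollary}
Suppose that $\overline X$ is compact and that, for $0\leq t<T$, the level set $\{\rho=t\}$ is regular and $\{\rho>t\}$ is strictly $\E$-convex along it. If $f\in L^2(X)$ and $If=0$, then $f=0$ on $\{\rho<T\}$.
\end{Corollary}

Indeed, suppose that the minimum of $\rho$ on $\operatorname{supp}f$ is $t<T$, attained at $p$. By convexity, the short segments of $\{\rho\geq t\}$ near $p$ continue in both directions through $\{\rho<t\}$ until they reach $\p X$. So $f$ integrates to zero over them, and Theorem \ref{main} gives the contradiction $p\notin\operatorname{supp}f$.

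Uniqueness for ray transforms along general curves goes back to the energy identities of Mukhometov \cite{Mu}. Frigyik, Stefanov and Uhlmann \cite{FSU} treated analytic and generic families of curves, and Krishnan \cite{Kr} proved a support theorem for analytic metrics. The local problem for smooth metrics was solved by Uhlmann and Vasy \cite{UV}, and Zhou \cite{Z} extended their theorem to general flows; see also his appendix to \cite{UV}. These proofs show, by analyzing a Schwartz kernel on a blown-up space, that a conjugated normal operator lies in Melrose's scattering calculus \cite{Mel}. They check that both of its principal symbols are elliptic, construct a parametrix, and remove the error by shrinking the domain. Stefanov, Uhlmann and Vasy \cite{SUV} replaced the blow-up by oscillatory integrals. Vasy \cite{V} streamlined the argument by means of semiclassical foliation calculi, and Hassell, Jia and Sussman \cite[Section 8]{HJS} give a recent account within the scattering calculus. As far as we know, every earlier proof rests on one of these calculi.

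Our proof needs only the Fourier transform and standard facts about Sobolev spaces. A change of the velocity variable turns a backprojection along curves into a weighted average along straight lines. Such an average gains one derivative, with norm bounded by a seminorm of its weight (Lemma \ref{lines}). We conjugate by $x^N$ and rescale to a box of size $(x/N)\times(x/N)^{1/2}$. As $N\to\infty$ the weight converges to that of a convolution, uniformly over all boxes, and this convolution is invertible (Lemma \ref{model}). The error is absorbed by taking the supremum over the boxes (Proposition \ref{key}). This already proves injectivity. Lemma \ref{data} only serves to match the norms in the theorem at $\p X$. That step does not appear in \cite{Z}, whose final estimate is for functions with zero extension in $H^s$, and measures the data also on curves that miss $X$.

Several ingredients are borrowed. The function $\tx$, the conjugation by a weight, and the Gaussian choice of cutoff come from \cite{UV}. That the Gaussian works for general flows was shown in \cite{Z}, and Lemma \ref{model} is a shorter form of that computation. The anisotropic scaling is the one in \cite{V}, and the change of velocity variable is a variant of the one in \cite{FSU}. Freezing coefficients and absorbing a weighted supremum is the classical route to interior Schauder estimates \cite{DN,Si}. A norm perturbation argument also appears in the work of Eptaminitakis and Graham \cite{EG}, who use it to pass from the operator of \cite{UV} to that of a nonsmooth connection. The end of Lemma \ref{data} is the averaging lemma of DiPerna and Lions \cite{DL}, whose short proof we include.

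\section{Proof of the main theorem}

For $v\neq0$ let $\gamma_{z,v}$ be the $\E$-geodesic, run at constant speed, with $\gamma_{z,v}(0)=z$ and $\gamma_{z,v}'(0)=v$. Let $\varphi\in C^\infty(\tX)$ equal the squared coordinate distance to $p$ near $p$, and have a positive lower bound outside each neighborhood of $p$. Put $\tx=-\rho-\epsilon_0\varphi$, with $\epsilon_0>0$ so small that $(\tx\circ\gamma_{p,v})''(0)>0$ for $0\neq v\in T_p\p X$. Then $x\leq c$ on $O_p$, and $O_p$ shrinks to $p$ as $c\to0$.

We use coordinates $z=(\tx,y)\in\R\times\R^{n-1}$ centered at $p$. Velocities are written $v=(\lambda,\omega)$, and other vectors $w=(w_1,w')$. Near the compact set where $z=0$, $\lambda=t=0$ and $1\leq|\omega|\leq2$, Taylor's formula gives
\begin{equation}\label{curve}
\gamma_{z,v}(t)=z+tv+t^2\Gamma(z,v,t),
\end{equation}
and after a cutoff we may take $\Gamma=(\Gamma_1,\Gamma')\in C_c^\infty(\R^{2n+1})$. Fix $\delta,b>0$ such that $\delta(|\Gamma|+|\p_v\Gamma|)\leq1/2$ everywhere, and such that \eqref{curve} and
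\begin{equation}\label{convex}
\Gamma_1\geq b,\qquad(\rho\circ\gamma_{z,v})''<0
\end{equation}
hold for $|z|,|\lambda|,|t|\leq\delta$ and $1\leq|\omega|\leq2$. For $|t|\leq\delta$ the map $v\mapsto w=v+t\Gamma(z,v,t)$ is a diffeomorphism of $\R^n$, and $\gamma_{z,v}(t)=z+tw$. We write its inverse and the Jacobian as
\begin{equation}\label{straight}
v=w-tB(z,w,t),\qquad dv=J(z,w,t)\,dw.
\end{equation}
Both $B$ and $J$ are bounded with all derivatives. At $t=0$ we have $B=\Gamma$ and $J=1$.

Fix $\delta'\leq\delta/10$ so small that $\rho\circ\gamma_{z,v}$ has a critical point in $(-\delta,\delta)$ whenever $|z|,|\lambda|\leq\delta'$ and $1\leq|\omega|\leq2$. Take $c_0$ so small that $O_p\subset\{|z|<\delta'\}$, and let
\[
\V=\{(z,v):\ |z|,|\lambda|<\delta',\ 1<|\omega|<2,\ x\circ\gamma_{z,v}>0\text{ on }[-\delta,\delta]\}.
\]
For $(z,v)\in\V$ we have $|\gamma_{z,v}(t)-z|\geq|t|/2$. So for $\delta/2\leq|t|\leq\delta$ the curve is outside $O_p$, and hence outside $\overline X$. By \eqref{convex}, its intersection with $\overline X$ is empty, a point, or one segment of $\M_{O_p}$. Fix $\beta\in C_c^\infty(-\delta,\delta)$ equal to $1$ on $[-\delta/2,\delta/2]$. Functions on $O_p$ will be extended by zero. For $a\in C_c^\infty(\V)$ define the backprojection
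\[
A_af(z)=\iint a(z,v)\,\beta(t)\,f(\gamma_{z,v}(t))\,dt\,dv.
\]
The integral in $t$ is either $0$ or $|v|_g^{-1}If(\gamma_{z,v})$, so $A_af$ is determined by $If|_{\M_{O_p}}$.

In view of \eqref{straight}, we first study averages along straight lines. For a smooth function $\kappa(Z,w,t)$ on $\R^n\times\R^n\times\R$ put
\begin{gather*}
T_\kappa u(Z)=\iint\kappa(Z,w,t)\,u(Z+tw)\,dw\,dt,\\
|\kappa|_j=\max_{|\mu|\leq j}\ \sup\ \jp Z^{-1}\jp{(w,t)}^j|\p^\mu\kappa|.
\end{gather*}
Here $\jp Z=(1+|Z|^2)^{1/2}$, and all $|\kappa|_j$ are assumed finite. If $\kappa$ does not depend on $Z$, these are its seminorms in the Schwartz space $\Sch$, and $T_\kappa$ is the Fourier multiplier with symbol
\[
m_\kappa(\zeta)=\iint\kappa(w,t)\,e^{itw\cdot\zeta}\,dw\,dt.
\]
Let $\B$ be the open unit ball of $\R^n$, and write $\|u\|_{\sigma,K}=\|\jp Z^{-K}u\|_{H^\sigma(\R^n)}$.

\begin{Lemma}\label{lines}
Let $\sigma\in\R$ and $K\geq0$, and let $u\in L^2\cap H^\sigma$ have compact support.
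\begin{enumerate}
\item[(i)] If $\kappa$ does not depend on $Z$, then $|m_\kappa(\zeta)|\leq C|\kappa|_{n+3}\jp\zeta^{-1}$.
\item[(ii)] There are $j$ and $C$, depending only on $n,\sigma,K$, such that for every $\kappa$
\[
\|T_\kappa u\|_{\sigma+1,K+n+2}\leq C|\kappa|_j\|u\|_{\sigma,K}.
\]
\item[(iii)] If $\kappa$ ranges over a bounded subset of $\Sch$ on which $\jp\zeta|m_\kappa(\zeta)|$ has a positive lower bound, then $\|u\|_{H^\sigma(\B)}\leq C\|T_\kappa u\|_{\sigma+1,K}$, with $C$ independent of $\kappa$ and $u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Integrating by parts twice bounds the $w$-integral by $C|\kappa|_{n+3}\jp{t\zeta}^{-2}\jp t^{-2}$. Now integrate in $t$.

(ii) We must bound $T_{\tilde\kappa}:H^\sigma\to H^{\sigma+1}$ for $\tilde\kappa=\jp Z^{-K-n-2}\jp{Z+tw}^K\kappa$. Given $i$, the derivatives of $\tilde\kappa$ of order at most $i$ are bounded by $C|\kappa|_j\jp Z^{-n-1}\jp{(w,t)}^{-i}$ if $j$ is large. Fourier inversion in $Z$ therefore gives, for large $j$,
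\[
T_{\tilde\kappa}=\int e^{iZ\cdot\xi}\,T_{\kappa_\xi}\,d\xi,\qquad|\kappa_\xi|_{n+3}\leq C|\kappa|_j\jp\xi^{-|\sigma|-n-2},
\]
with $\kappa_\xi$ independent of $Z$. Multiplication by $e^{iZ\cdot\xi}$ has norm at most $C\jp\xi^{|\sigma|+1}$ on $H^{\sigma+1}$. Apply (i) and integrate in $\xi$.

(iii) Increasing $K$, we may assume that it is an even integer. Since $\p^\mu m_\kappa=m_{(itw)^\mu\kappa}$, part (i) shows that all derivatives of $m_\kappa$ are $O(\jp\zeta^{-1})$. Hence all derivatives of $1/m_\kappa$ are $O(\jp\zeta)$. With $U=\jp Z^{-K}T_\kappa u$, Leibniz's rule gives
\[
\hat u=m_\kappa^{-1}(1-\Delta_\zeta)^{K/2}\hat U=\sum_{|\mu|\leq K}\p^\mu(e_\mu\hat U),\qquad|e_\mu|\leq C\jp\zeta.
\]
Thus $u=\sum(-iZ)^\mu U_\mu$ with $\|U_\mu\|_{H^\sigma}\leq C\|U\|_{H^{\sigma+1}}$. Restrict to $\B$.
\end{proof}

Next we choose the convolution that will appear in the limit. Let $\alpha(q,\omega)=\Gamma_1(q,(0,\omega),0)$, and fix $\psi\in C_c^\infty(-1,1)$ equal to $1$ near $0$.

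\begin{Lemma}\label{model}
There are $R>0$ and $\chi\in C_c^\infty(\{|\lambda|<R,\ 1<|\omega|<2\})$ such that, for $q$ in a neighborhood of $p$, the functions
\[
\kappa_q(w,t)=\chi\big(w_1-t\alpha(q,w'),\,w'\big)\,e^{-tw_1}
\]
are bounded in $\Sch$ and satisfy $|m_{\kappa_q}(\zeta)|\geq C^{-1}\jp\zeta^{-1}$.
\end{Lemma}

\begin{proof}
First take $q=p$ and $\chi=\phi(\omega)e^{-\lambda^2/(2\alpha(p,\omega))}$, where $0\leq\phi\in C_c^\infty(\{1<|\omega|<2\})$ equals $1$ for $5/4\leq|\omega|\leq7/4$. With $\alpha=\alpha(p,w')\geq b$, the terms $tw_1$ in the exponent cancel, and $\kappa_p=\phi(w')\,e^{-w_1^2/(2\alpha)-\alpha t^2/2}$. Integrating in $t$ gives
\[
m_{\kappa_p}(\zeta)=\int\phi(w')\sqrt{2\pi/\alpha}\ e^{-(w_1^2+(w\cdot\zeta)^2)/(2\alpha)}\,dw.
\]
Since $n\geq3$, there is $\omega_0\in\R^{n-1}$ with $|\omega_0|=3/2$ and $\omega_0\cdot\zeta'=0$. The integrand is nonnegative, and it has a fixed positive lower bound on the set
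\[
\{w:\ |w-(0,\omega_0)|\leq1/4,\ |w\cdot\zeta|\leq1\},
\]
whose measure is at least $C^{-1}\jp\zeta^{-1}$. This proves the lower bound in this case.

By Lemma \ref{lines}(i), the lower bound survives small changes of $\kappa_p$ in $\Sch$. Replacing $\chi$ by $\psi(\lambda/R)\chi$ with $R$ large is such a change. After this, $|w|\leq C\jp t$ and $tw_1\geq bt^2-R|t|$ on the support of $\kappa_q$, so $q\mapsto\kappa_q\in\Sch$ is continuous. Thus moving $q$ slightly is also such a change.
\end{proof}

We come to the main estimate.

\begin{Proposition}\label{key}
If $c_0$ is small enough, then for all $\sigma\in\R$ and $k\in\mathbb N$ there are $L$ and $C$, independent of $c\leq c_0$, with the following property. Let $f\in L^2\cap H^\sigma(\R^n)$ vanish on $\{x>0\}\setminus O_p$, and suppose that
\begin{equation}\label{hyp}
\|A_af\|_{H^{\sigma+1}}\leq D\|a\|_{C^k}\qquad\text{for all }a\in C_c^\infty(\V).
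\end{equation}
Then $\|x^Lf\|_{H^\sigma(\{x>0\})}\leq CD$.
\end{Proposition}

\begin{proof}
Let $N\geq4$ be a large integer. Constants written $C$ do not depend on $N$, while those written $C_N$ may. For a point $q$ with $x_q=x(q)>0$ put
\[
h=(x_q/N)^{1/2},\qquad S_q(Z)=q+(h^2Z_1,hZ'),
\]
so that $x\circ S_q=x_q(1+Z_1/N)$. We shall estimate
\[
M=\sup_{x_q>0}\|(x^Nf)\circ S_q\|_{H^\sigma(\B)}.
\]
Only those $q$ contribute for which $S_q(\B)$ meets $O_p$. They have $x_q\leq2c$ and lie within $O(\sqrt c)$ of $O_p$. We fix $c_0$ so small that each of them lies in the neighborhood of Lemma \ref{model} and satisfies $x_q\leq1$ and $S_q(\sqrt N\,\B)\subset\{|z|<\delta'\}$. This choice is independent of $N$, $\sigma$ and $k$. From now on $q$ is such a point.

Put $\ell=|\sigma|+n$. If $S$ is an affine map whose linear part is diagonal with entries in $[\Theta^{-1},\Theta]$, then the Fourier transform shows that
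\begin{equation}\label{scale}
\|U\circ S\|\leq\Theta^\ell\|U\|\qquad\text{in }H^\sigma\text{ and in }H^{\sigma+1}.
\end{equation}
In particular $\|(x^Nf)\circ S_q\|_{H^\sigma(\B)}\leq C_Nx_q^{N-\ell}\|f\|_{H^\sigma}$, so $M<\infty$ for $N\geq\ell$.

\smallskip
\emph{Step 1: the rescaled function.} Fix $\theta\in C^\infty(\R)$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[1/2,\infty)$, and let $u=\big(\theta(x/x_q)\,x^Nf\big)\circ S_q$. We claim that
\begin{equation}\label{growth}
\|u\|_{\sigma,K}\leq CM,\qquad K=\ell+n+1.
\end{equation}
Let $P\in\R^n$ and $\tau=1+P_1/N\leq2\jp P$. If $\tau<1/4$, then $u=0$ on $P+\frac14\B$. Otherwise, with $\tilde q=S_q(P)$, we have $x_{\tilde q}=\tau x_q$ and
\[
S_q(P+Z)=S_{\tilde q}(Z_1/\tau,\,Z'/\sqrt\tau).
\]
The last argument lies in $\B$ when $Z\in\frac14\B$. Hence \eqref{scale} gives $\|u\|_{H^\sigma(P+\frac14\B)}\leq C\jp P^\ell M$. Summing over a lattice of points $P$ with a periodic partition of unity proves \eqref{growth}.

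\smallskip
\emph{Step 2: the rescaled operator.} Take
\[
a(z,v)=h^{-2}\,\psi\big(|S_q^{-1}z|/\sqrt N\big)\,\chi(\lambda/h,\omega).
\]
In the integral defining $A_af(z)$ put $z=S_q(Z)$, replace $t$ by $ht$, and substitute $v+ht\,\Gamma(z,v,ht)=(hw_1,w')$. By \eqref{straight},
\[
\gamma_{z,v}(ht)=S_q(Z+tw),\qquad(\lambda/h,\omega)=(w_1-tB_1,\,w'-htB'),
\]
and the measure becomes $h^2J\,dt\,dw$. Here and below, $B$ and $J$ are evaluated at $(S_q(Z),(hw_1,w'),ht)$.

Let $(z,v)\in\operatorname{supp}a$ and $|ht|\leq\delta$. Since $h\leq N^{-1/2}$, we have $|\lambda|\leq Rh<\delta'$ for large $N$. As $w_1=\lambda/h+t\Gamma_1$, \eqref{convex} gives
\begin{equation}\label{support}
|Z|\leq\sqrt N,\qquad|w|\leq C\jp t,\qquad tw_1\geq bt^2-R|t|\geq bt^2/2-C.
\end{equation}
For large $N$ it follows that $N/2\leq N+Z_1\leq2N$ and $N+Z_1+tw_1\geq N/2$. The last inequality says that $x\geq x_q/2$ along the curve. So $a\in C_c^\infty(\V)$, and $\theta(x/x_q)=1$ on all the curves used. Therefore
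\begin{equation}\label{identity}
(x^NA_af)\circ S_q=T_\kappa u,
\end{equation}
where
\[
\kappa=\psi\Big(\frac{|Z|}{\sqrt N}\Big)\,\beta(ht)\,J\,\chi(w_1-tB_1,\,w'-htB')\Big(1+\frac{tw_1}{N+Z_1}\Big)^{-N}.
\]
We claim that for every $j$
\begin{equation}\label{limit}
|\kappa-\kappa_q|_j\to0\quad\text{as }N\to\infty,\text{ uniformly in $q$ and $c$.}
\end{equation}
On compact sets of $(Z,w,t)$ we have $B_1-\alpha(q,w')\to0$, $htB'\to0$ and $J\to1$, and the last factor of $\kappa$ tends to $e^{-tw_1}$. These limits hold with all derivatives, uniformly in $q$ and $c$. So on compact sets $\kappa-\kappa_q\to0$ in the same sense.

It remains to bound the tails. By \eqref{support}, on the support of $\kappa$ its last factor is at most
\[
C\big(1+bt^2/(4N)\big)^{-N}\leq C\big(1+bt^2/(4i)\big)^{-i}
\]
for each fixed $i\leq N$. The logarithm of this factor is $N\log(N+Z_1)-N\log(N+Z_1+tw_1)$. Its derivatives of positive order are bounded by powers of $\jp t$, uniformly in $N$, and so are all derivatives of the other factors. Hence $\jp{(w,t)}^{j+1}\p^\mu\kappa$ is uniformly bounded for $|\mu|\leq j$ and large $N$. The same holds for $\kappa_q$. The expression whose supremum defines $|\kappa-\kappa_q|_j$ is thus at most $C\jp Z^{-1}\jp{(w,t)}^{-1}$, and \eqref{limit} follows.

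\smallskip
\emph{Step 3: absorption.} By Lemma \ref{model} and Lemma \ref{lines}(iii),(ii),
\[
\|u\|_{H^\sigma(\B)}\leq C\|T_{\kappa_q}u\|_{\sigma+1,K+n+2}\leq C\|T_\kappa u\|_{H^{\sigma+1}}+C|\kappa-\kappa_q|_j\|u\|_{\sigma,K}.
\]
Since $\|a\|_{C^k}\leq C_Nx_q^{-k-1}$, the first term on the right is at most $C_Nx_q^{N-\ell-k-1}D$, by \eqref{identity}, \eqref{scale} and \eqref{hyp}. By \eqref{growth} and \eqref{limit}, we can fix $N\geq\ell+k+1$ so large that the second term is at most $M/2$. On $\B$ we have $u=(x^Nf)\circ S_q$. Taking the supremum over $q$ gives $M\leq C_ND+M/2$, so $M\leq2C_ND$.

Finally, take a Whitney partition of unity $\{\phi_i\}$ on $\{x>0\}$, with $\phi_i$ supported in the ball of radius $x_{q_i}/N$ about a point $q_i$ and $|\p^\mu\phi_i|\leq C_{N,\mu}x_{q_i}^{-|\mu|}$. If this ball meets $O_p$, it lies in $S_{q_i}(\B)$, and \eqref{scale} gives
\[
\|\phi_ix^Lf\|_{H^\sigma}\leq C_{N,L}\,x_{q_i}^{L-N-2\ell}M.
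\]
There are $O(2^{jn})$ such balls with $2^{-j-1}<x_{q_i}\leq2^{-j}$. So these bounds are summable for $L>N+2\ell+n$, which proves the proposition.
\end{proof}

Taking $\sigma=0$ and $D=0$ shows that the local transform is injective on $L^2(O_p)$, and hence on $H^s(O_p)$ for all $s\geq0$.

For the stability estimates we must verify the hypotheses of Proposition \ref{key}, and this involves extending both $f$ and $If$ by zero. We use the following standard fact \cite[Chapter 1, Theorems 11.1, 11.4 and 11.5]{LM}. Let $s\geq0$ and $s-\frac12\notin\mathbb Z$. Then multiplication by the characteristic function of a half-space is bounded, in the $H^s$ norm, on those functions whose normal derivatives of order $<s-\frac12$ have zero trace on its boundary.

\begin{Lemma}\label{data}
Let $s\geq0$ and $f\in H^s_\loc(O_p)$, and suppose $D=\|If\|_{H^s(\M_{O_p})}<\infty$. Then the zero extension of $f$ lies in $H^{s-1}(\{x>\epsilon\})$ for every $\epsilon>0$, and
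\[
\|A_af\|_{H^s}\leq CD\|a\|_{C^k},\qquad a\in C_c^\infty(\V),
\]
where $C$ and $k$ do not depend on $f$ or $a$.
\end{Lemma}

\begin{proof}
Let $\Phi\in H^s(\M)$ be an extension of $If|_{\M_{O_p}}$ of norm $D$. In this proof we use $(\rho,y)$ as coordinates near $p$. By \eqref{convex}, coordinates on $\M$ are given by the point $(r,y)$ at which $\rho$ is largest along a curve and the direction $\omega\in\mathbb S^{n-2}$ there. For $(0,y)\in O_p$ and small $r>0$ the curve belongs to $\M_{O_p}$. By the Morse lemma, we can parametrize it so that $\rho=r(1-\tau^2)$. Then
\[
\Phi(r,y,\omega)=\sqrt r\int_{-1}^1f\big(r(1-\tau^2),Y\big)\,W\,d\tau,
\]
where $Y$ and $W>0$ are smooth functions of $(r,y,\omega,\sqrt r\,\tau)$, and $Y=y$ at $\tau=0$. As $r\to0$ the maps $y\mapsto Y$ tend to the identity in $C^1$. Consequently
\begin{equation}\label{abel}
f=\rho^i\big(f_i(y)+o(1)\big)\quad\Longrightarrow\quad\Phi=r^{i+1/2}\big(W_i(y,\omega)f_i(y)+o(1)\big)
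\end{equation}
as $\rho,r\downarrow0$, with $W_i>0$. The limits are in $L^2_\loc$ of the remaining variables, over the set where $(0,y)\in O_p$.

By Sobolev embedding, $f$ and $\Phi$ are H\"older functions of $\rho\geq0$ and of $r$, with values in $L^2_\loc$, of every order $<s-\frac12$. Their Taylor coefficients are given by their traces. Suppose the first nonzero trace of $f$ had order $i<s-1$. Then by \eqref{abel} the leading term of $\Phi$ would have the non-integer order $i+\frac12<s-\frac12$, which contradicts its Taylor expansion. So the traces of $f$ of order $<s-1$ vanish. The first assertion follows by applying the fact above with an exponent slightly larger than $s-1$; for $s\leq1$ it is trivial. Moreover, for each integer $0\leq i<s-\frac12$ the hypothesis of \eqref{abel} now holds, so $\Phi=o(r^i)$. Thus the traces of $\Phi$ of order $<s-\frac12$ vanish where $(0,y)\in O_p$.

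Choose $s'\geq0$ with $s-\frac14\leq s'\leq s$ and $s'-\frac12\notin\mathbb Z$. The map $\pi(z,v)=\gamma_{z,v}\in\M$ is a submersion near the compact set $\overline\V$, and
\[
A_af=\int G_a\,dv,\qquad G_a=a\,|v|_g^{-1}\,(1_{\{r>0\}}\Phi)\circ\pi.
\]
The curves in $\pi(\V)$ with $r=0$ touch $\p X$ inside $O_p$. So the fact above applies to $a\cdot(\Phi\circ\pi)$, and for an integer $k\geq s+1$ it gives
\begin{equation}\label{G}
\|G_a\|_{H^{s'}(\R^{2n})}\leq CD\|a\|_{C^{k-1}}.
\end{equation}
If $s-\frac12\notin\mathbb Z$, we take $s'=s$ and are done.

For half-integer $s$ we gain a quarter of a derivative from the integration in $v$. The flow generated by $H=v\cdot\p_z+2\Gamma(z,v,0)\cdot\p_v$ preserves $|v|_g$ and $\pi$, so $HG_a=G_{Ha}$. Hence $v\cdot\p_zG_a=G'+\operatorname{div}_vG''$, where by \eqref{G} the $H^{s'}$ norms of $G'$ and $G''$ are at most $CD\|a\|_{C^k}$. Take the Fourier transform in $z$, and put $\eta=|\zeta|^{1/2}$ for $|\zeta|\geq1$. Then
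\[
\widehat{A_af}(\zeta)=\int\frac{\eta\widehat{G_a}+\widehat{G'}+\operatorname{div}_v\widehat{G''}}{\eta+iv\cdot\zeta}\,dv.
\]
After we integrate the last term by parts, the coefficients of $\widehat{G_a}$, $\widehat{G'}$ and $\widehat{G''}$ are all bounded by $\eta/|\eta+iv\cdot\zeta|$. The $L^2$ norm of this function over a bounded set of $v$ is $O(|\zeta|^{-1/4})$. The Cauchy--Schwarz inequality and Plancherel's theorem give $\|A_af\|_{H^{s'+1/4}}\leq CD\|a\|_{C^k}$, and $s'+\frac14\geq s$.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Let $f$ and $D$ be as in Lemma \ref{data}; if $D=\infty$ there is nothing to prove. For $0<\epsilon<c$, the function $\theta(x/\epsilon)f$ lies in $L^2\cap H^{s-1}(\R^n)$ and equals $f$ on $\{x>\epsilon\}$. Replacing $c$ by $c-\epsilon$ shrinks $\V$ to the curves that lie in this region. So Lemma \ref{data} and Proposition \ref{key}, applied with $c-\epsilon$ and $\sigma=s-1$, give
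\[
\|(x-\epsilon)^Lf\|_{H^{s-1}(\{x>\epsilon\})}\leq CD,
\]
with $L$ and $C$ independent of $\epsilon$. Choose extensions to $\R^n$ that obey this bound, and pass to a weak limit along a sequence $\epsilon\to0$. The limit equals $x^Lf$ on $\{x>0\}$, which proves \eqref{power}. For every $F>0$ the function $x^{-L}e^{-F/x}$, extended by zero to $x\leq0$, is smooth with bounded derivatives. Multiplying $x^Lf$ by it gives \eqref{exp}. \qed

\end{document}
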